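\documentclass{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\G}{\mathbf{G}}
\renewcommand{\H}{\mathbf{H}}
\newcommand{\LR}{\operatorname{LR}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\red}{\mathrm{red}}

\begin{document}

\title{Towers of inseparable extensions and the Littlewood--Richardson rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

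\begin{abstract}
We determine all relations between the types of the three extensions in a tower of finitely generated field extensions of characteristic $p$: they are those between the terms of a short exact sequence of $\Z_p$-modules. Thus a finite extension of type $\lambda$ can be composed of extensions of types $\mu$ and $\nu$ exactly when the Littlewood--Richardson coefficient $c^\lambda_{\mu\nu}$ is non-zero. We then construct Yuan schemes in any exponent for a class of subrings, called admissible, which contains all intermediate fields. The admissible subrings of type $\mu$ and cotype $\nu$ form a locus with exactly $c^\lambda_{\mu\nu}$ irreducible components. We compute their dimensions, relate the numbers of points to Hall polynomials, and find the types of the subfields that exist in every extension of type $\lambda$.
\end{abstract}

\maketitle

\section{Introduction}

We fix a prime $p$. Our fields and algebras are commutative and have characteristic $p$.

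The basic invariant of a finite purely inseparable field extension $k\subset L$ is its {\em type}, the partition $\lambda=(\lambda_1\geq\lambda_2\geq\cdots)$ for which
$$L\otimes_k\bar k\cong \bar k[X_1,\ldots,X_\ell]/\langle X_1^{p^{\lambda_1}},\ldots,X_\ell^{p^{\lambda_\ell}}\rangle .$$
It goes back to Pickert \cite{Pic}, and this description is due to Rasala \cite{Ras}. An intermediate field $K$ has a type $\mu$, that of $k\subset K$, and a {\em cotype} $\nu$, the type of $K\subset L$. We ask which triples $(\lambda,\mu,\nu)$ occur, and how the subextensions with given invariants fall into families.

In exponent one the type is just the degree. For this case del Buey de Andr\'es, Sulca and Villamayor \cite{BSV} parametrized the subextensions of a fixed degree by the {\em Yuan scheme}, which they proved to be smooth and irreducible. In higher exponent there are Galois correspondences, due to Brantner and Waldron \cite{BW} and to Grabowski \cite{Gra}, but they do not list the possible types. To our knowledge only individual inequalities were available, such as the monotonicity of the exponents and of the order of inseparability under passage to a subextension; see \cite{MV,Kra,DM}. For modular extensions, Waterhouse \cite{Wat} developed an analogy with abelian $p$-groups.

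In Section \ref{sec:fields} we show that, for the types in a tower, this analogy is exact. Neither modularity nor algebraicity is needed. To a finitely generated extension $k\subset L$ we attach the finitely generated $\Z_p$-module $M=M(L/k)$ determined by $|M/p^jM|=[L:kL^{p^j}]$. Then {\em three modules are the invariants $M(K/k)$, $M(L/k)$, $M(L/K)$ of a tower $k\subset K\subset L$ if and only if they are, in this order, the terms of a short exact sequence} (Theorem \ref{th:fields}). In particular, {\em a triple $(\lambda,\mu,\nu)$ occurs if and only if $c^\lambda_{\mu\nu}\neq0$}. So the types in a tower satisfy Horn's inequalities for the eigenvalues of a sum of Hermitian matrices, and are subject to no other condition than these and $|\lambda|=|\mu|+|\nu|$ (Corollary \ref{cor:horn}).

Families require rings, which we take up in Section \ref{sec:rings}. Given a purely inseparable ring extension $A\subset C$, we call an intermediate ring $B$ {\em admissible} if $C$ is projective, of constant rank, over every $A[B^{p^j},C^{p^{i+j}}]$. All intermediate fields of a field extension are admissible, and in exponent one the condition is that of \cite{BSV}. Del Buey de Andr\'es and Sulca \cite{BS} used it, in an equivalent form, to ensure that $A\subset B$ and $B\subset C$ are purely inseparable. They asked whether it is necessary for this, and Example \ref{ex:nonadmissible} shows that it is not. Our results on rings concern the admissible case only.

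In Section \ref{sec:yuan} we recover the number $c^\lambda_{\mu\nu}$ itself: {\em in the Grassmannian of subalgebras of an extension of type $\lambda$ of a field, the admissible subalgebras of type $\mu$ and cotype $\nu$ form a locus with exactly $c^\lambda_{\mu\nu}$ irreducible components} (Theorem \ref{th:components}). The components are the closures of Yuan schemes $\Y^T$, one for each Littlewood--Richardson tableau $T$. For subspaces stable under a nilpotent operator the analogous count is classical, and there all components have the same dimension \cite{vL}. Here the dimensions differ, and the main point is that the more special tableau has the larger dimension (Proposition \ref{prop:monotone}). We also relate the numbers of points over finite fields to Hall polynomials (Theorem \ref{th:hall}). Finally, {\em $\Y^T$ is smooth if and only if it has a rational point for every field extension of type $\lambda$}, while {\em a field extension is modular if and only if all its $\Y^T$ have rational points} (Theorem \ref{th:rational}).

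\subsection{Notation and conventions}
The conjugate of a partition $\lambda$ is $\lambda'$. Its {\em rows} are the indices $l$ with $\lambda_l>0$. We put
$$|\lambda|_j=\sum_l\max(\lambda_l-j,0),\qquad |\lambda|=|\lambda|_0,\qquad n(\lambda)=\sum_l(l-1)\lambda_l=\sum_i\binom{\lambda'_i}{2}.$$
Since $|\lambda|_j-|\lambda|_{j+1}=\lambda'_{j+1}$, the numbers $|\lambda|_j$ determine $\lambda$. A module over a discrete valuation ring $R$ with uniformizer $\pi$ has type $\lambda$ if it is isomorphic to $\bigoplus_l R/\pi^{\lambda_l}$. The cotype of a submodule is the type of the quotient.

For an algebra $E$ over the base ring $A$ (or the base field $k$) we write $E^{[j]}=A[E^{p^j}]$. We set
$$\Lambda_\lambda=\F_p[x_1,\ldots,x_\ell]/\langle x_1^{p^{\lambda_1}},\ldots,x_\ell^{p^{\lambda_\ell}}\rangle,$$
where $\ell$ is the number of rows of $\lambda$.

\section{Towers of field extensions}\label{sec:fields}

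Section \ref{sub:LR} puts some classical facts on modules in the form that we need. We treat finite purely inseparable towers in Section \ref{sub:finite}, and finitely generated ones in Section \ref{sub:fg}.

\subsection{Littlewood--Richardson sequences}\label{sub:LR}

For partitions $\lambda$ and $\kappa$, we say that $\lambda/\kappa$ is a {\em vertical strip} if $\lambda_l-\kappa_l\in\{0,1\}$ for all $l$. In terms of $w_j=|\lambda|_j-|\kappa|_j$ this means
\begin{equation}\label{eq:strip}
0\leq w_{j-1}-w_j\leq\lambda'_j-\lambda'_{j+1}\qquad(j\geq1).
\end{equation}
We then call $\theta=\{l:\kappa_l<\lambda_l\}$ the set of rows of the strip. Note that $w_j=\#\{l\in\theta:\lambda_l>j\}$, and that among rows of equal length those in $\theta$ come last.

\begin{definition}
Let $T=(\lambda^0,\lambda^1,\ldots)$ be a sequence of partitions such that every $\lambda^{i-1}/\lambda^i$ is a vertical strip, and put $t_{ij}=|\lambda^{i-1}|_j-|\lambda^i|_j$. We call $T$ an {\em LR sequence} if
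\begin{equation}\label{eq:LR}
t_{i+1,j}\leq t_{i,j+1}\qquad(i\geq1,\ j\geq0).
\end{equation}
We write $T\in\LR(\lambda;\mu,\nu)$ if moreover $\lambda^0=\lambda$, $\lambda^i=\mu$ for $i\gg0$, and $t_{i0}=\nu'_i$ for all $i\geq1$.
\end{definition}

\begin{lemma}\label{lem:count}
The set $\LR(\lambda;\mu,\nu)$ has $c^\lambda_{\mu\nu}$ elements.
\end{lemma}

\begin{proof}
Write $i$ in the boxes of $\lambda^{i-1}/\lambda^i$, transpose, and rotate by a half turn. This gives a semistandard tableau of content $\nu'$ on the rotation of $\lambda'/\mu'$. Condition \eqref{eq:LR} says that, for every $r$, the first $r$ rows have no more entries $i+1$ than the first $r-1$ rows have entries $i$. This is the lattice condition of the Littlewood--Richardson rule \cite[I.9]{Mac}. Rotation does not change a skew Schur function \cite[Exercise 7.56]{Sta}, so the number of sequences is $c^{\lambda'}_{\mu'\nu'}=c^\lambda_{\mu\nu}$.
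\end{proof}

Let $V$ be a vector space over any field, with a filtration $0=V_0\subset V_1\subset\cdots$ such that $\dim V/V_j=\lambda'_{j+1}$. For a subspace $W$, the numbers $w_j=\dim V/(W+V_j)$ satisfy \eqref{eq:strip}. Hence $w_j=|\lambda|_j-|\kappa|_j$ for a unique vertical strip $\lambda/\kappa$. We call $\kappa$ the {\em position} of $W$.

\begin{lemma}\label{lem:linear}
Let $P\subset V$ be a subspace, put $u_j=\dim(P+V_j)/V_j$, and let $\lambda/\kappa$ be a vertical strip. There is a subspace $W$ of position $\kappa$ with $W+P=V$ if and only if $w_j\leq u_j$ for all $j$. Over $\F_q$, the number of such subspaces depends only on $q$, $\lambda$, $\kappa$ and the $u_j$.
\end{lemma}

\begin{proof}
The inequalities are clearly necessary. The last assertion holds because $V$ has a basis adapted both to the filtration and to $P$.

Assume the inequalities. By descending induction we construct subspaces $S_j\subset V_j^\perp\subset V^*$ of dimension $w_j$ with $S_j\cap P^\perp=0$ and $S_{j-1}\cap V_j^\perp=S_j$. Then $W=S_0^\perp$ is as required. To pass from $S_j$ to $S_{j-1}$, start with $S=S_j$ and adjoin one vector of $V_{j-1}^\perp$ at a time, avoiding both $S+V_j^\perp$ and $S+(P^\perp\cap V_{j-1}^\perp)$. As long as $\dim S<w_{j-1}$, these are proper subspaces of $V_{j-1}^\perp$, the first by \eqref{eq:strip} and the second because $w_{j-1}\leq u_{j-1}$. A vector space is never the union of two proper subspaces, so the vector exists.
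\end{proof}

For an LR sequence $T$ and $i\geq2$, let $a_i(T,q)$ be the number in Lemma \ref{lem:linear} for the strip $\lambda^{i-1}/\lambda^i$ and $u_j=t_{i-1,j+1}$. For $i=1$ we take $P=V$. The following is a form of the theorem of Green and Klein; see \cite{Kle} and \cite[Chapter II]{Mac}, where the dual filtration is used.

\begin{proposition}\label{prop:modules}
Let $M$ be a module of type $\lambda$ over a discrete valuation ring. If $N\subset M$ has type $\mu$ and cotype $\nu$, then the types of the modules $N_i=N+\pi^iM$ form an element of $\LR(\lambda;\mu,\nu)$. Every $T\in\LR(\lambda;\mu,\nu)$ arises in this way. If the residue field is $\F_q$, it arises from exactly $\prod_ia_i(T,q)$ submodules.
\end{proposition}

\begin{proof}
The submodules $N$ correspond to the chains $M=N_0\supset N_1\supset\cdots$ with $\pi N_0\subset N_1$ and $N_i=N_{i+1}+\pi N_{i-1}$ for $i\geq1$. Indeed, if $N$ is the stable value of such a chain, descending induction gives $N_i=N+\pi N_{i-1}$, and hence $N_i=N+\pi^iM$.

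Suppose that $N_0,\ldots,N_i$ have been chosen. Put $V=N_i/\pi N_i$, and let $V_j$ be the kernel of $\pi^j\colon V\to\pi^jN_i/\pi^{j+1}N_i$. Put $P=\pi N_{i-1}/\pi N_i$, or $P=V$ if $i=0$. To choose $N_{i+1}$ is to choose $W=N_{i+1}/\pi N_i$ with $W+P=V$. We have
$$V/(W+V_j)\cong\pi^jN_i/\pi^jN_{i+1},\qquad (P+V_j)/V_j\cong\pi^{j+1}N_{i-1}/\pi^{j+1}N_i\quad(i\geq1).$$
So the position of $W$ is the type of $N_{i+1}$, and $u_j=t_{i,j+1}$. Now apply Lemma \ref{lem:linear}.
\end{proof}

\subsection{Finite purely inseparable extensions}\label{sub:finite}

We use repeatedly that, for subfields $E'\subset E$ and $F$ of a field,
\begin{equation}\label{eq:compositum}
[EF:E'F]\leq[E:E'].
\end{equation}
Combined with the Frobenius map, this shows that $[E^{[j]}:E'^{[j]}]$ is a non-increasing function of $j$ whenever $k\subset E'\subset E$. The type $\lambda$ of a finite purely inseparable extension $k\subset L$ is characterized by $[L^{[j]}:k]=p^{|\lambda|_j}$, as one sees after extending scalars to $\bar k$.

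\begin{proposition}\label{prop:finite}
Let $k\subset L$ be a finite purely inseparable extension of type $\lambda$, and let $K$ be an intermediate field of type $\mu$ and cotype $\nu$. Then the types $\lambda^i$ of the fields $K_i=KL^{p^i}$ over $k$ form an element of $\LR(\lambda;\mu,\nu)$.
\end{proposition}

\begin{proof}
We have $K_{i-1}^{[1]}\subset K_i\subset K_{i-1}$ and $[K_{i-1}^{[j]}:K_i^{[j]}]=p^{t_{ij}}$. Both $[K_{i-1}^{[j]}:K_i^{[j]}]$ and $[K_i^{[j]}:K_{i-1}^{[j+1]}]$ are non-increasing in $j$. These are the two inequalities \eqref{eq:strip} for $\lambda^{i-1}/\lambda^i$.

Next, $K_i^{[j]}=kK^{p^j}L^{p^{i+j}}$. Thus taking the compositum with $K^{p^j}$ turns $K_i^{[j+1]}\subset K_{i-1}^{[j+1]}$ into $K_{i+1}^{[j]}\subset K_i^{[j]}$, and \eqref{eq:compositum} gives \eqref{eq:LR}. Finally $[K_{i-1}:K_i]=p^{\nu'_i}$, because $K\subset L$ has type $\nu$.
\end{proof}

\begin{remark}
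The chain $(K_i)$ is the power tower of $K$ in the sense of \cite{Gra}. The three families of inequalities just proved say that the numbers $-\log_p[K_i^{[j]}:k]$ satisfy the rhombus inequalities of a hive \cite{KT}. A related discrete convexity of inseparable degrees underlies Cartwright's construction of the Lindstr\"om valuation \cite{Car}.
\end{remark}

\subsection{Finitely generated extensions}\label{sub:fg}

Let $k\subset L$ be finitely generated. The degrees $[L^{[j]}:L^{[j+1]}]$ are finite powers of $p$ and do not increase with $j$. So there is a finitely generated $\Z_p$-module $M(L/k)$, unique up to isomorphism, such that
$$|M(L/k)/p^jM(L/k)|=[L:kL^{p^j}]\qquad(j\geq0).$$
For a finite purely inseparable extension of type $\lambda$, this is the module of type $\lambda$. In general, for large $c$ the field $kL^{p^c}$ lies in a separable algebraic extension of a purely transcendental extension of $k$, so it is separable over $k$. Hence the rank of $M(L/k)$ is the transcendence degree.

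\begin{theorem}\label{th:fields}
For finitely generated $\Z_p$-modules $M'$, $M$, $M''$, the following are equivalent.
\begin{enumerate}[(i)]
\item There is a tower $k\subset K\subset L$ of finitely generated field extensions with $M(K/k)\cong M'$, $M(L/k)\cong M$ and $M(L/K)\cong M''$.
\item There is an exact sequence $0\to M'\to M\to M''\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i). Choose $c$ such that $S=KL^{p^c}$ is separable over $K$ and $p^c$ kills the torsion of all three modules. Put $m=2c+1$ and $N=m+c$. We apply Propositions \ref{prop:finite} and \ref{prop:modules} to the finite purely inseparable tower $kL^{p^N}\subset KL^{p^N}\subset L$. This yields an exact sequence
$$0\to X\to M/p^NM\xrightarrow{\ \psi\ }M''/p^NM''\to0,\qquad X\cong M(KL^{p^N}/kL^{p^N}).$$

We first compare $X$ with $M'$. By separability, $K$ and $S^{p^j}$ are linearly disjoint over $K^{p^j}$. Hence $K$ and $kS^{p^j}$ are linearly disjoint over $kK^{p^j}$. If $j\leq m$, then $kK^{p^j}L^{p^N}\subset kS^{p^j}$, and therefore
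$$|X/p^jX|=[KL^{p^N}:kK^{p^j}L^{p^N}]=[K:kK^{p^j}]=|M'/p^jM'|.$$
In particular $X/p^{c+1}X\cong M'/p^{c+1}M'$.

Now write $M$ as a direct sum of cyclic modules, and $M''$ as the sum of its torsion and a free module. The image under $\psi$ of a torsion generator has its free component divisible by $p^m$. So there is a homomorphism $\varphi\colon M\to M''$ that agrees with $\psi$ modulo $p^m$. It is surjective by Nakayama's lemma. Let $Y$ be its kernel, and let $Z$ be the kernel of $M/p^mM\to M''/p^mM''$. Both $X$ and $Y$ map onto $Z$.

If $p^mg\in Y$, then $\varphi(g)$ is torsion, so $p^cg\in Y$ and $p^mg\in p^{c+1}Y$. If $p^mg\in X$, then the free component of $\psi(g)$ is divisible by $p^c$. We can make it zero by changing $g$ by a multiple of $p^c$, which does not change $p^mg$. As before, $p^mg\in p^{c+1}X$. It follows that
$$Y/p^{c+1}Y\cong Z/p^{c+1}Z\cong X/p^{c+1}X\cong M'/p^{c+1}M'.$$
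Since $p^c$ kills the torsion of both $Y$ and $M'$, we get $Y\cong M'$. This proves (ii).

Assume (ii). Choose finitely generated abelian groups $G'$ and $G''$, without torsion prime to $p$, whose $p$-adic completions are $M'$ and $M''$. Then $\operatorname{Ext}^1_\Z(G'',G')=\operatorname{Ext}^1_{\Z_p}(M'',M')$. So the sequence is the completion of $0\to\Gamma_1/\Gamma_0\to\Gamma_2/\Gamma_0\to\Gamma_2/\Gamma_1\to0$, for some free abelian groups $\Gamma_0\subset\Gamma_1\subset\Gamma_2$ of finite rank. For $\Gamma\subset\Gamma_2$, let $\F_p(\Gamma)$ be the fraction field of the group algebra. This assignment turns sums into composita, multiplication by $p$ into Frobenius, and finite indices into degrees. Hence the tower $\F_p(\Gamma_0)\subset\F_p(\Gamma_1)\subset\F_p(\Gamma_2)$ satisfies (i).
\end{proof}

\begin{corollary}\label{cor:horn}
For partitions $\lambda,\mu,\nu$ with at most $r$ rows, the following are equivalent.
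\begin{enumerate}[(i)]
\item Some purely inseparable field extension of type $\lambda$ has an intermediate field of type $\mu$ and cotype $\nu$.
\item $c^\lambda_{\mu\nu}\neq0$.
\item There are Hermitian $r\times r$ matrices with eigenvalues $\mu$ and $\nu$ whose sum has eigenvalues $\lambda$.
\end{enumerate}
\end{corollary}

\begin{proof}
For finite modules, the tower constructed above is purely inseparable. So (i) and (ii) are equivalent by Theorem \ref{th:fields}, Proposition \ref{prop:modules} and Lemma \ref{lem:count}. The equivalence of (ii) and (iii) is the theorem of Klyachko \cite{Kly} and Knutson--Tao \cite{KT}; see \cite{Ful}.
\end{proof}

Thus condition (i) does not depend on $p$, is symmetric in $\mu$ and $\nu$, and is unchanged when the three partitions are multiplied by a positive integer.

\section{Purely inseparable ring extensions}\label{sec:rings}

In Section \ref{sub:normal} we find a normal form for a subring $B$ with $C^p\subset B\subset C$. We apply it to admissible subrings in Section \ref{sub:admissible}, and compute a stabilizer in Section \ref{sub:aut}.

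Following Yuan \cite{Yua}, we say that $E'\subset E$ is {\em Galois of differential rank $r$} if $E^p\subset E'$ and $E$ has, locally on $\Spec(E')$, a $p$-basis of $r$ elements. We use three facts from \cite{BSV}.
\begin{enumerate}[(a)]
\item Let $A\subset E\subset C$, with $C$ projective of finite constant rank over $A$ and over $E$. Then $E$ is a direct summand of the $E$-module $C$, it is projective over $A$, and the ranks multiply \cite[Lemmas 4.4 and 4.5]{BSV}.
\item If $E'\subset E$ is Galois and $E$ is projective over an intermediate ring $B$, then $E'\subset B$ and $B\subset E$ are Galois. This is Andr\'e's theorem \cite[Th\'eor\`eme 71]{And}, \cite[Proposition 3.13]{BSV}.
\item In a finite extension of exponent one, a family is a $p$-basis exactly when its differentials are a basis of $\Omega_{E/E'}$. The Galois property satisfies faithfully flat descent \cite[Proposition 3.6 and Corollary 3.12]{BSV}.
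\end{enumerate}

\subsection{A normal form}\label{sub:normal}

\begin{definition}
A ring extension $A\subset C$ is {\em purely inseparable of type $\lambda$} if $C^{[j]}=A$ for $j\gg0$ and each $C^{[j+1]}\subset C^{[j]}$ is Galois of differential rank $\lambda'_{j+1}$.
\end{definition}

By (c), this holds if $C\otimes_AA'\cong\Lambda_\lambda\otimes A'$ for a faithfully flat $A$-algebra $A'$. The converse is known (see \cite{Pau,BS}), and is the case $B=C$ of the next lemma. For a vertical strip $\lambda/\kappa$ with rows $\theta$, we regard $\Lambda_\kappa$ as the subalgebra
$$\Lambda_\kappa=\F_p[x_l\ (l\notin\theta),\ x_l^p\ (l\in\theta)]\subset\Lambda_\lambda.$$

\begin{lemma}\label{lem:normal}
Let $A\subset C$ have type $\lambda$, and let $C^{[1]}\subset B\subset C$ be a subring such that $C$ is projective of constant rank over each $B^{[j]}$. Then there are a vertical strip $\lambda/\kappa$, a faithfully flat $A$-algebra $A'$ of finite presentation, and an isomorphism $C\otimes_AA'\cong\Lambda_\lambda\otimes A'$ that carries $B\otimes_AA'$ onto $\Lambda_\kappa\otimes A'$. In particular $A\subset B$ has type $\kappa$. If $A$ is a perfect field, one can take $A'=A$.
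\end{lemma}

\begin{proof}
We have $C^{[j+1]}\subset B^{[j]}\subset C^{[j]}$. By (a) and (b), the second inclusion is Galois of some differential rank $w_j$. Fix a prime $\p$ of $A$. Each intermediate ring has a single prime above it. Let $\Omega_j$ be the fiber of $\Omega_{C^{[j]}/A}$ at this prime. It has dimension $\lambda'_{j+1}$ and is spanned by the $d(x^{p^j})$ with $x\in C$. Those with $x\in B$ span a subspace $W_j$ of codimension $w_j$. The rule $dy\mapsto d(y^p)$ defines a Frobenius-semilinear map $\Omega_j\to\Omega_{j+1}$, which sends $W_j$ into $W_{j+1}$.

We choose a set $\theta$ of rows and elements $x_l\in C$, with $x_l\in B$ for $l\notin\theta$, such that for every $j$:
\begin{itemize}
\item the $d(x_l^{p^j})$ with $l\notin\theta$ and $\lambda_l>j$ form a basis of $W_j$;
\item the $d(x_l^{p^j})$ with $l\in\theta$ and $\lambda_l>j$ form a basis of $\Omega_j/W_j$.
\end{itemize}
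This is done by descending induction on $j$. By the semilinear map, the elements already chosen for $\lambda_l>j+1$ give independent families in $W_j$ and in $\Omega_j/W_j$. We complete these to bases, and assign the new elements to the rows of length $j+1$, those for $W_j$ first. Then $\theta$ is the set of rows of the strip $\lambda/\kappa$ with $|\kappa|_j=|\lambda|_j-w_j$, so it does not depend on $\p$.

After inverting an element outside $\p$, the $x_l^{p^j}$ with $\lambda_l>j$ form a $p$-basis of $C^{[j]}$ over $C^{[j+1]}$ for each $j$. Those with $l\notin\theta$ generate over $C^{[j+1]}$ a subring of $B^{[j]}$. It equals $B^{[j]}$, because both are direct summands of the $A$-module $C$ of the same rank. Put $y_l=x_l$ for $l\notin\theta$ and $y_l=x_l^p$ for $l\in\theta$. We obtain
$$C^{[j]}=A[x_s^{p^j}:\lambda_s>j],\qquad B^{[j]}=A[y_s^{p^j}:\lambda_s>j].$$

Fix a row $l$ and put $e=\lambda_l$. Then $x_l^{p^e}$ is a polynomial over $A$ in the $x_s^{p^e}$ with $\lambda_s>e$, and in the $y_s^{p^e}$ with $\lambda_s>e$ if $l\notin\theta$. Let $A'$ be obtained by adjoining $p^e$-th roots of the coefficients, for all $l$. Over $A'$ we have $x_l^{p^e}=g_l^{p^e}$, where $g_l$ is a polynomial in the $x_s$ with $\lambda_s>e$, and $g_l\in B\otimes_AA'$ if $l\notin\theta$. The elements $z_l=x_l-g_l$ generate $C\otimes_AA'$ and satisfy $z_l^{p^{\lambda_l}}=0$. They define a surjection $\Lambda_\lambda\otimes A'\to C\otimes_AA'$ that maps $\Lambda_\kappa\otimes A'$ into $B\otimes_AA'$. Comparing ranks, it is an isomorphism of pairs. To finish, take the product of the algebras $A'$ over a finite cover of $\Spec(A)$. Over a perfect field no roots need to be adjoined.
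\end{proof}

\subsection{Admissible subrings}\label{sub:admissible}

Let $A\subset C$ have type $\lambda$. For an intermediate ring $B$ we put $B_i=B[C^{p^i}]$, so that $B_i^{[j]}=A[B^{p^j},C^{p^{i+j}}]$.

\begin{definition}
The subring $B$ is {\em admissible} if $C$ is projective of constant rank over $B_i^{[j]}$ for all $i,j\geq0$.
\end{definition}

By (a), the formation of the $B_i^{[j]}$ then commutes with any base change, and admissibility is preserved.

\begin{proposition}\label{prop:admissible}
Let $B$ be admissible. Then each $A\subset B_i$ is purely inseparable, of some type $\lambda^i$, and $T(B)=(\lambda^0,\lambda^1,\ldots)$ is an LR sequence. If $T(B)\in\LR(\lambda;\mu,\nu)$, then $A\subset B$ has type $\mu$ and $B\subset C$ has type $\nu$.
\end{proposition}

\begin{proof}
By (a) and induction on $i$, Lemma \ref{lem:normal} applies to $B_{i-1}^{[1]}\subset B_i\subset B_{i-1}$. It provides $\lambda^i$, and shows that $\lambda^{i-1}/\lambda^i$ is a vertical strip and that $B_i^{[j]}\subset B_{i-1}^{[j]}$ is Galois of differential rank $t_{ij}$. The multiplication map
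$$B_{i-1}^{[j+1]}\otimes_{B_i^{[j+1]}}B_{i+1}^{[j]}\longrightarrow B_i^{[j]}$$
is surjective. Taking ranks over $B_{i+1}^{[j]}$ gives \eqref{eq:LR}. Finally, $B_i=B$ for $i\gg0$, and $B[C^{p^i}]\subset B[C^{p^{i-1}}]$ has differential rank $t_{i0}=\nu'_i$.
\end{proof}

\begin{corollary}
Let $H\subset G$ be infinitesimal group schemes over a field, not necessarily commutative. If the coordinate rings of $G$, $G/H$ and $H$ have types $\lambda$, $\mu$ and $\nu$, then $c^\lambda_{\mu\nu}\neq0$.
\end{corollary}

\begin{proof}
Let $B\subset C$ be the coordinate rings of $G/H$ and $G$. Each $B_i^{[j]}$ is stable under left translations, that is, it is a coideal subalgebra. A finite-dimensional Hopf algebra is free over its coideal subalgebras \cite[Theorem 6.1]{Skr}, so $B$ is admissible. The type of $B\subset C$ is that of its fiber, the coordinate ring of $H$.
\end{proof}

\begin{example}\label{ex:nonadmissible}
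Let $C=k[x,y_1,y_2,z]/\langle x^{p^3},y_1^{p^2},y_2^{p^2},z^p\rangle$ and $B=k[u,v_1,v_2]$, where
$$u=x^p+z+y_1y_2,\qquad v_1=y_1^p,\qquad v_2=y_2^p.$$
Then $u^{p^2}=v_1^p=v_2^p=0$, and $C=B[x,y_1,y_2]$ with $x^{p^2}=u^p-v_1v_2$ and $y_i^p=v_i$. Since $\dim_kC=p^8$, these relations present $B$ over $k$ and $C$ over $B$. So both $k\subset B$ and $B\subset C$ have type $(2,1,1)$. However, with $s=x^p$ and $w=u-s$ we find
$$B_1=k[s,v_1,v_2,w]/\langle s^{p^2},v_1^p,v_2^p,w^p-v_1v_2\rangle,$$
whose module of differentials is not free. By Lemma \ref{lem:normal}, the ring $B_1$ cannot be projective over all the $B_1^{[j]}$. In the terminology of \cite{BS}, we have a purely inseparable tower in which $k\subset B[C^p]$ is not an $\mathcal F$-extension. This answers in the negative the two questions on this condition raised in the introduction of \cite{BS}. We do not know whether $c^\lambda_{\mu\nu}\neq0$ for every purely inseparable tower that is not admissible.
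\end{example}

\subsection{Automorphism groups}\label{sub:aut}

Let $\m_e=\{f\in\Lambda_\lambda:f^{p^e}=0\}$. This space is spanned by monomials, and the remaining $p^{|\lambda|_e}$ monomials have linearly independent $p^e$-th powers. Hence, for a reduced $\F_p$-algebra $R$, the endomorphisms of $\Lambda_\lambda\otimes R$ are given by $x_l\mapsto f_l$ with $f_l\in\m_{\lambda_l}\otimes R$. Such an endomorphism is invertible exactly when its linear part is. So the reduced subgroup $\G_\lambda$ of the automorphism group scheme of $\Lambda_\lambda$ is an open subscheme of the affine space $\prod_l\m_{\lambda_l}$.

\begin{lemma}\label{lem:stabilizer}
Let $\lambda/\kappa$ be a vertical strip with rows $\theta$. The stabilizer $\H\subset\G_\lambda$ of $\Lambda_\kappa$ is smooth, of codimension
$$\delta(\lambda,\kappa)=\sum_{l\notin\theta}\bigl(p^{|\lambda|}-p^{|\kappa|}-p^{|\lambda|_{\lambda_l}}+p^{|\kappa|_{\lambda_l}}\bigr).$$
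\end{lemma}

\begin{proof}
Every automorphism preserves $\Lambda_\lambda^{[1]}$. So $\H$ is defined by the linear conditions $f_l\in\m_{\lambda_l}\cap\Lambda_\kappa$ for $l\notin\theta$. We have $\dim\m_e=p^{|\lambda|}-p^{|\lambda|_e}$ and $\dim(\m_e\cap\Lambda_\kappa)=p^{|\kappa|}-p^{|\kappa|_e}$.
\end{proof}

\section{Yuan schemes of higher exponent}\label{sec:yuan}

We now parametrize admissible subrings. After constructing the schemes and describing each of them, we compare their closures, count their points, and return to intermediate fields.

\begin{definition}
Let $A\subset C$ have type $\lambda$, and let $T=(\lambda^i)\in\LR(\lambda;\mu,\nu)$. The {\em Yuan functor} $\Y^T_{C/A}$ assigns to an $A$-algebra $A'$ the set of admissible $A'$-subalgebras $B\subset C\otimes_AA'$ with $T(B)=T$. We put
$$d_T=\sum_{i\geq1}\delta(\lambda^{i-1},\lambda^i).$$
A vertical strip $\lambda/\kappa$ is {\em terminal} if its rows form a final segment of the rows of $\lambda$. We call $T$ terminal if all its strips are.
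\end{definition}

\subsection{Construction and first properties}

By \cite[Theorem 4.8]{BSV}, the subalgebras over which $C$ is projective of rank $r$ are represented by a quasi-projective locally closed subscheme $\Gr^r_{C/A}$ of a Grassmannian of the $A$-module $C$. We write $\Gr=\Gr^{p^{|\nu|}}_{C/A}$.

\begin{proposition}\label{prop:representable}
The functor $\Y^T_{C/A}$ is represented by a quasi-projective locally closed subscheme of $\Gr$.
\end{proposition}

\begin{proof}
Let $\mathcal B\subset\mathcal C$ be the universal subalgebra on $\Gr$, and let $F$ be the absolute Frobenius of $\Gr$. After any base change, $\mathcal B_i^{[j]}$ is the image of the map of vector bundles
\begin{equation}\label{eq:bundlemap}
F^{j*}\mathcal B\otimes F^{(i+j)*}\mathcal C\longrightarrow\mathcal C,\qquad b\otimes c\mapsto b^{p^j}c^{p^{i+j}}.
\end{equation}
Fitting ideals define the locally closed subscheme on which the cokernel is locally free of rank $p^{|\lambda|}-p^{|\lambda^i|_j}$. There the image is a subbundle, and so gives a morphism to a Grassmannian. The projectivity of $\mathcal C$ over $\mathcal B_i^{[j]}$ means that this morphism factors through the appropriate $\Gr^r_{C/A}$. Only finitely many pairs $(i,j)$ matter, and all these immersions are quasi-compact.
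\end{proof}

\begin{theorem}\label{th:strata}
The scheme $\Y^T_{C/A}$ is faithfully flat and of finite presentation over $A$. Its geometric fibers are irreducible of dimension $d_T$, and their reductions are smooth. If $T$ is terminal, then $\Y^T_{C/A}$ is smooth over $A$. Otherwise its geometric fibers are nowhere reduced.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:normal} and descent, we may assume that $A=\F_p$ and $C=\Lambda_\lambda$.

We begin with a sequence $(\lambda,\kappa,\kappa,\ldots)$. Denote its Yuan scheme by $O$, and the rows of $\lambda/\kappa$ by $\theta$. By Lemma \ref{lem:normal}, the group $\G_\lambda$ is transitive on the geometric points of $O$. So $O_\red=\G_\lambda/\H$ is smooth and geometrically irreducible of dimension $\delta(\lambda,\kappa)$. The map $\G_\lambda\to O_\red$ is smooth, because $\H$ is.

A first-order deformation of $\Lambda_\kappa$ in $O$ is a subalgebra containing $C^{[1]}$, so it is given by a $C^{[1]}$-derivation $\Lambda_\kappa\to C/\Lambda_\kappa$. The values of such a derivation on the $x_l$ with $l\notin\theta$ are arbitrary. All of them occur, since $x_l\mapsto x_l+\epsilon f_l$ is an automorphism of $C[\epsilon]$ for any $f_l\in C$. Hence the dimension of the tangent space exceeds $\dim O$ by
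$$\sum_{l\notin\theta}\bigl(p^{|\lambda|_{\lambda_l}}-p^{|\kappa|_{\lambda_l}}\bigr),$$
the sum being over rows of $\lambda$. This vanishes exactly when no row in $\theta$ is longer than a row outside $\theta$, that is, when the strip is terminal. In that case $O$ is smooth. Otherwise it is nowhere smooth, and hence nowhere reduced.

For general $T$, let $O_i$ be the scheme just studied for $\lambda^{i-1}/\lambda^i$. Let $Z_i$ be the scheme of chains $C=E_0\supset\cdots\supset E_i$ in which each $E_r$ is admissible in $E_{r-1}$, contains $E_{r-1}^{[1]}$, and has type $\lambda^r$. It exists by Proposition \ref{prop:representable}, applied over $Z_{i-1}$. The projection $Z_i\to Z_{i-1}$ is, locally in the fppf topology, a product with $O_i$. In particular it is faithfully flat.

We claim that there is a smooth surjection $U_i\to(Z_i)_\red$, with $U_i$ smooth and geometrically irreducible, over which $E_i$ is isomorphic to $\Lambda_{\lambda^i}\otimes\mathcal O_{U_i}$. Given $U_{i-1}$, we have $Z_i\times_{Z_{i-1}}U_{i-1}\cong U_{i-1}\times O_i$. Reduction commutes with smooth base change, so $U_{i-1}\times(O_i)_\red\to(Z_i)_\red$ is smooth and surjective. We can thus take $U_i=U_{i-1}\times\G_{\lambda^{i-1}}$.

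Put $m=\nu_1$. By the claim, $(Z_m)_\red$ is smooth and geometrically irreducible, and its dimension is $d_T$. If $T$ is terminal, then $Z_m$ is smooth. If the first non-terminal strip is the $i$-th, then $Z_{i-1}$ is smooth and $U_{i-1}\times O_i$ is a smooth cover of $Z_i$. So $Z_i$ is nowhere reduced, and by flatness the same holds for $Z_m$.

A chain is of the form $E_i=E_m[C^{p^i}]$ if and only if
\begin{equation}\label{eq:open}
E_i=E_{i+1}[E_{i-1}^p]\qquad(1\leq i<m).
\end{equation}
Indeed, \eqref{eq:open} gives $E_i=E_m[E_{i-1}^p]$ by descending induction. Condition \eqref{eq:open} is the surjectivity of $E_{i+1}\otimes E_{i-1}^{[1]}\to E_i$, so it is open. Thus $\Y^T_{C/A}$ is an open subscheme of $Z_m$.

It remains to see that it is not empty. Identify $C$ with the group algebra of $M=\bigoplus_l\Z/p^{\lambda_l}$, and take a subgroup $N$ with sequence $T$ (Proposition \ref{prop:modules}). For $B=\F_p[N]$ we have $B_i^{[j]}=\F_p[p^jN_i]$. Hence $B$ is admissible and $T(B)=T$.
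\end{proof}

For $\lambda=(1^n)$ and $\nu=(1^r)$ there is a single sequence. It is terminal, and $d_T=(n-r)(p^n-p^{n-r})$, in agreement with \cite[Theorem 4.12]{BSV}.

\subsection{Irreducible components}

\begin{theorem}\label{th:components}
Let $k$ be a field and let $k\subset C$ have type $\lambda$. The points of $\Gr$ that correspond to admissible subalgebras of type $\mu$ and cotype $\nu$ form a constructible set with exactly $c^\lambda_{\mu\nu}$ irreducible components. These are the closures in it of the $\Y^T_{C/k}$, for $T\in\LR(\lambda;\mu,\nu)$.
\end{theorem}

We must show that no $\Y^T$ lies in the closure of another. For this we attach to $T$ the array $h_{ij}=|\lambda^i|_j$, and prove the following.

\begin{proposition}\label{prop:monotone}
Let $T\neq\widetilde T$ be elements of $\LR(\lambda;\mu,\nu)$, with arrays $h$ and $\tilde h$. If $h_{ij}\leq\tilde h_{ij}$ for all $i,j$, then $d_T>d_{\widetilde T}$.
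\end{proposition}

\begin{proof}
We extend the dimension formula to arbitrary integer arrays, and pass from $\tilde h$ to $h$ by lowering one entry at a time. The intermediate arrays need not come from LR sequences.

Put $m=\nu_1$. The number of rows of $\lambda^{i-1}$ that are longer than $j$ and lie outside the $i$-th strip is $s_{ij}=h_{ij}-h_{i-1,j+1}$. Writing each summand of $\delta$ as a telescoping sum over $0\leq j<\lambda_l^{i-1}$, we get $d_T=d(h)$, where
$$d(g)=\sum_{i=1}^m\sum_{j\geq0}(g_{ij}-g_{i-1,j+1})\bigl(p^{g_{i-1,j}}-p^{g_{ij}}-p^{g_{i-1,j+1}}+p^{g_{i,j+1}}\bigr).$$
The arrays $h$ and $\tilde h$ differ at finitely many places $v=(i,j)$, all with $0<i<m$ and $j>0$. Such a place has six neighbors,
\begin{align*}
a&=(i-1,j),& b&=(i,j-1),& c&=(i+1,j-1),\\
a'&=(i+1,j),& b'&=(i,j+1),& c'&=(i-1,j+1).
\end{align*}
Put $\varepsilon_u=1$ for $u=a,c,b'$ and $\varepsilon_u=-1$ for $u=b,a',c'$. The terms of $d(g)$ that involve $g_v$ add up to
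$$g_v\sum_u\varepsilon_up^{g_u}-p^{g_v}\sum_u\varepsilon_ug_u.$$
Let $x_u=g_u-g_v$ and $\phi(x)=p^x-1-(1-1/p)x$. Since $\sum\varepsilon_u=0$, lowering $g_v$ by one increases $d(g)$ by
\begin{equation}\label{eq:change}
p^{g_v}\bigl(\phi(x_b)+\phi(x_{a'})+\phi(x_{c'})-\phi(x_a)-\phi(x_c)-\phi(x_{b'})\bigr).
\end{equation}
The function $\phi$ is convex and vanishes at $-1$ and $0$. So on the integers it is non-negative, non-increasing for $x\leq0$, and increasing for $x\geq0$. Suppose that
\begin{equation}\label{eq:conditions}
0\leq x_a<x_b,\qquad 0\leq x_c<x_b,\qquad -x_b-1\leq x_{b'}\leq0.
\end{equation}
Then, with $x=x_b\geq1$, the bracket in \eqref{eq:change} is at least
$$\phi(x)-2\phi(x-1)-\phi(-x-1)=(p-2)p^{x-1}-1+\frac3p-p^{-x-1}.$$
This is at least $1/4$ if $p=2$, and at least $3/p-1/p^2$ if $p\geq3$. It is therefore enough to order the steps so that \eqref{eq:conditions} holds at each of them.

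For $r\geq0$ let $g^r=\max(h,\tilde h-r)$. Then $g^0=\tilde h$, and $g^r=h$ for large $r$. We pass from $g^r$ to $g^{r+1}$ by lowering the entries at the places $v=(i,j)$ with $\tilde h_v-r>h_v$, in order of decreasing $i+2j$. When the turn of $v$ comes, the entries at $v,a,b,c$ are those of $g^r$, with $g_v=\tilde h_v-r$, and the entry at $b'$ is that of $g^{r+1}$.

Both $h$ and $\tilde h$ are at least as large at $a$ and at $c$ as at $v$, and at least as large at $v$ as at $b'$. Hence $x_a,x_c\geq0\geq x_{b'}$. Since the columns of a partition do not increase in length, $\tilde h_v-\tilde h_{b'}\leq\tilde h_b-\tilde h_v\leq x_b$. Thus $x_{b'}\geq\tilde h_{b'}-\tilde h_v-1\geq-x_b-1$.

For the two strict inequalities, consider
$$\alpha_{ij}=h_{ij}-|\mu|_j=\sum_{e>i}t_{ej},\qquad\beta_{ij}=h_{ij}-|\lambda|_{i+j}=\sum_{e=0}^{i-1}s_{i-e,j+e},$$
and define $\tilde\alpha$ and $\tilde\beta$ in the same way. These numbers are non-negative and non-increasing in $j$. By \eqref{eq:LR} we have $t_{e+1,j}\leq t_{e,j+1}\leq t_{ej}$ and $s_{e,j+1}\leq s_{ej}\leq s_{e+1,j}$. So in each sum the first term is the largest. At the place $b$ these first terms are $h_b-h_c$ and $h_b-h_a$. Consequently
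$$h_b=h_c\ \Longrightarrow\ \alpha_b=0,\qquad h_b=h_a\ \Longrightarrow\ \beta_b=0,$$
and likewise for $\tilde h$.

Now $\tilde\alpha_b\geq\tilde\alpha_v>\alpha_v+r\geq r$. In particular $\tilde h_b>\tilde h_c$, so $g_b>\tilde h_c-r$. We also have $g_b>h_c$. This is clear if $h_b>h_c$. Otherwise $\alpha_b=0$, and then $g_b\geq\tilde h_b-r=h_b+\tilde\alpha_b-r>h_c$. Therefore $g_b>g_c$. The same argument with $\beta$ gives $g_b>g_a$. This establishes \eqref{eq:conditions}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:components}]
By Proposition \ref{prop:admissible}, the set is the disjoint union of the locally closed subsets $\Y^T_{C/k}$. These are irreducible by Theorem \ref{th:strata}, and there are $c^\lambda_{\mu\nu}$ of them by Lemma \ref{lem:count}. Suppose that $\Y^T_{C/k}$ lies in the closure of $\Y^{\widetilde T}_{C/k}$. Then $d_T\leq d_{\widetilde T}$. The rank of \eqref{eq:bundlemap} is $p^{h_{ij}}$ on the first and $p^{\tilde h_{ij}}$ on the second, so $h\leq\tilde h$ by semicontinuity. Proposition \ref{prop:monotone} forces $T=\widetilde T$.
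\end{proof}

\begin{example}
For $\lambda=(3,2,1)$ and $\mu=\nu=(2,1)$ there are two components. In $\Lambda_\lambda$, the subalgebra generated by $x_2$ and $x_1^{p^2}$ has $\lambda^1=(2,2)$, and lies on a component of dimension $p^6-p^3-p+1$. The subalgebra generated by $x_1^p$ and $x_3$ has $\lambda^1=(2,1,1)$, and lies on a component of dimension $p^6+p^4-3p^3+p$. The second has the smaller array, and its dimension is larger by $(p-1)^3(p+1)$.
\end{example}

\subsection{Points over finite fields}

Let $g^\lambda_{\mu\nu}$ be the Hall polynomial \cite[Chapter II]{Mac}. Its value at $q$ counts the submodules of type $\mu$ and cotype $\nu$ in a module of type $\lambda$, over a discrete valuation ring with residue field $\F_q$.

\begin{theorem}\label{th:hall}
Let $q$ be a power of $p$, and let $\F_q\subset C$ have type $\lambda$. Then
$$\sum_{T\in\LR(\lambda;\mu,\nu)}\frac{|\Y^T_{C/\F_q}(\F_q)|}{q^{d_T}}=\frac{g^\lambda_{\mu\nu}(q)}{q^{n(\lambda)-n(\mu)-n(\nu)}}.$$
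\end{theorem}

\begin{proof}
Consider first one strip $\lambda/\kappa$, with rows $\theta$, and the scheme $O$ from the proof of Theorem \ref{th:strata}. Let $V$ be the cotangent space of $C\cong\Lambda_\lambda\otimes\F_q$, and let $V_j$ be the image of $\m_j\otimes\F_q$. It is spanned by the $x_l$ with $\lambda_l\leq j$. To $E\in O(\F_q)$ attach the image $W\subset V$ of its maximal ideal. By Lemma \ref{lem:normal}, the group $\G_\lambda(\F_q)$ is transitive on $O(\F_q)$, and $W$ has position $\kappa$.

Let $\Pi\subset\operatorname{GL}(V)$ be the stabilizer of the filtration. Its rational points act transitively on the subspaces of position $\kappa$. Let $\Pi_W\subset\Pi$ be the stabilizer of the subspace attached to $\Lambda_\kappa$. By Section \ref{sub:aut}, taking linear parts maps $\G_\lambda(\F_q)$ onto $\Pi(\F_q)$ and $\H(\F_q)$ onto $\Pi_W(\F_q)$, and the fibers are affine spaces. So each subspace of position $\kappa$ comes from exactly $q^{\delta(\lambda,\kappa)-\dim\Pi/\Pi_W}$ subalgebras. Here
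$$\dim\Pi/\Pi_W=\#\{(l,s):l\notin\theta,\ s\in\theta,\ l<s\}=n(\lambda)-n(\kappa)-\binom{|\theta|}{2}.$$

We now count the chains that satisfy \eqref{eq:open}. Given $E_{i-1}\supset E_i$, let $V$ be the cotangent space of $E_i$, and let $P\subset V$ be the image of the maximal ideal of $E_{i-1}^{[1]}$. In the normal form of the pair, $P$ is spanned by the $x_l^p$ with $l$ in the $i$-th strip. Hence $\dim(P+V_j)/V_j=t_{i,j+1}$. Condition \eqref{eq:open} on $E_{i+1}$ says that $W+P=V$, and there are $a_{i+1}(T,q)$ such subspaces $W$. Multiplying over all steps,
$$|\Y^T_{C/\F_q}(\F_q)|=q^{d_T-n(\lambda)+n(\mu)+n(\nu)}\prod_ia_i(T,q).$$
By Proposition \ref{prop:modules}, the products add up to $g^\lambda_{\mu\nu}(q)$.
\end{proof}

\subsection{Intermediate fields}

For a field extension $k\subset L$ of type $\lambda$, the rational points of $\Y^T_{L/k}$ are the intermediate fields $K$ with $T(K)=T$. Whether they exist depends on more than $\lambda$, and we now describe the two extreme cases. Recall that $k\subset L$ is {\em modular} if $L$ is a tensor product over $k$ of simple extensions \cite{Swe}.

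\begin{theorem}\label{th:rational}
Fix a partition $\lambda$, and let $T$ run over the LR sequences starting at $\lambda$.
\begin{enumerate}[(i)]
\item A field extension $k\subset L$ of type $\lambda$ is modular if and only if every $\Y^T_{L/k}$ has a rational point.
\item If $T$ is terminal, then $\Y^T_{L/k}$ has a rational point for every field extension of type $\lambda$.
\item There is a field extension of type $\lambda$ in which $T(K)$ is terminal for every intermediate field $K$. In it, the cotype of $K$ determines the type of $K$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $M=\bigoplus_l\Z/p^{\lambda_l}$. If $L$ is modular, it has generators $x_l$ with $x_l^{p^{\lambda_l}}\in k$. The monomials with exponents in a subgroup $N\subset M$ then span a subfield with the same sequence as $N$. By Proposition \ref{prop:modules}, every $T$ occurs.

Conversely, for $e\geq1$ take the sequence of the $p^e$-torsion subgroup of $M$, and a subfield $K(e)$ with that sequence. Then $K(e)^{p^e}\subset k$ and $\dim\Omega_{L/K(e)}=\lambda'_{e+1}$. So the differentials of $K(e)$ span a subspace of $\Omega_{L/k}$ of dimension $\#\{l:0<\lambda_l\leq e\}$. Starting with the shortest rows, we can choose $x_l\in K(\lambda_l)$ whose differentials form a basis of $\Omega_{L/k}$. They generate $L$ over $L^{[1]}$, and hence over $k$. Comparing degrees gives $L=\bigotimes_lk(x_l)$.

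(ii) Call a family $(y_l)$ in a field $E$ of type $\kappa$ {\em adapted} if $E^{[j]}=k(y_l^{p^j}:\kappa_l>j)$ for all $j$. By a degree count, these generators then form a $p$-basis of $E^{[j]}$ over $E^{[j+1]}$. The proof of Lemma \ref{lem:normal} shows that adapted families exist.

Let $\theta$ be a final segment of the rows of $\kappa$, and put $E'=E^{[1]}(y_l:l\notin\theta)$. Let $w_j=\#\{l\in\theta:\kappa_l>j\}$. If $w_j=0$, then $E'^{[j]}=E^{[j]}$. If $w_j>0$, then every row outside $\theta$ is longer than $j$, so $E'^{[j]}$ is generated over $E^{[j+1]}$ by all but $w_j$ members of the $p$-basis. In both cases $[E^{[j]}:E'^{[j]}]=p^{w_j}$. Hence the type of $E'$ is obtained by shortening the rows in $\theta$ by one. The same description shows that replacing $y_l$ by $y_l^p$ for $l\in\theta$ gives an adapted family for $E'$.

Apply this successively to the rows $\theta_1,\theta_2,\ldots$ of the strips of $T$, starting from $E_0=L$. The rows of $\theta_i$ that remain rows of $\lambda^i$ are its last $t_{i1}$ rows. Since $t_{i+1,0}\leq t_{i1}$, we have $\theta_{i+1}\subset\theta_i$. So each chosen generator of $E_i$ lies in $E_{i+1}$ or in $E_{i-1}^p$. Thus \eqref{eq:open} holds, and the chain is a rational point of $\Y^T_{L/k}$.

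(iii) Let $\ell$ be the number of rows of $\lambda$, and put $q_l=p^{\lambda_l}$. Take indeterminates $x_l$, and $\tau_{ls}$ for the pairs of rows with $\lambda_s>\lambda_l$. Set
$$L=\F_p(x_l,\tau_{ls}),\qquad k=\F_p(c_l,\tau_{ls}),\qquad c_l=x_l^{q_l}+\sum_s\tau_{ls}x_s^{q_l}.$$
These equations are triangular, so $[L:k]=p^{|\lambda|}$. Over $\bar k$, an affine change of the $x_l$ identifies $L\otimes_k\bar k$ with $\Lambda_\lambda\otimes\bar k$. Hence $k\subset L$ has type $\lambda$.

Let $K$ be an intermediate field, with $T(K)=(\lambda^i)$, and let $n_e$ be the number of rows of $\lambda$ of length $e$. We claim that
\begin{equation}\label{eq:generic}
t_{i,j+1}\leq\max(0,\,t_{ij}-n_{i+j})\qquad(i\geq1,\ j\geq0).
\end{equation}
Fix $i$ and $j$, and put $e=i+j$. The module of differentials of $K_{i-1}^{[j]}$ over $K^{[j]}$ has dimension $t_{ij}$, and is spanned by the $d(x_l^{p^{e-1}})$. Let $R_j\subset L^\ell$ be the $L$-span of the relations among them; it has codimension $t_{ij}$. Let $S$ be the span of the vectors obtained from $R_j$ by raising coordinates to the $p$-th power. Then $S$ is defined over $L^p$ and has codimension $t_{ij}$. The map $dy\mapsto d(y^p)$ shows that $S\subset R_{j+1}$.

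Let $(\mathbf e_l)$ be the standard basis of $L^\ell$. Since $c_l\in k$, the space $R_{j+1}$ contains the vectors
$$\rho_l=\mathbf e_l+\sum_s\tau_{ls}^{p^{e-\lambda_l}}\mathbf e_s\qquad(\lambda_l\leq e),$$
and those with $\lambda_l<e$ already lie in $S$. Pass to the quotient by the latter, which has the basis $\mathbf e_l$ with $\lambda_l\geq e$. The image $\bar S$ of $S$ is still defined over $L^p$. The $\rho_l$ with $\lambda_l=e$ span a subspace $U$ of dimension $n_e$. Up to sign, its Pl\"ucker coordinates are the minors of all sizes of a matrix of indeterminates $\tau_{ls}$. Distinct minors involve distinct squarefree monomials, so they are linearly independent over $L^p$. By Laplace expansion, $U$ is a complement to every subspace of complementary dimension defined over $L^p$. Choosing one that contains $\bar S$ or is contained in it, we see that $\bar S+U$ has codimension $\max(0,t_{ij}-n_e)$. This proves \eqref{eq:generic}.

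We show by induction on $i$ that the $i$-th strip is terminal. Suppose that it has a row longer than $j+1$, that is, $t_{i,j+1}>0$. We must show that it contains all rows of $\lambda^{i-1}$ of length $j+1$. By \eqref{eq:LR} we have $t_{i-r,j+1+r}>0$ for $0<r<i$. As the earlier strips are terminal, the $(i-r)$-th strip contains every row of length at most $j+1+r$. It follows that the rows of $\lambda^{i-1}$ of length $j+1$ are exactly the $n_{i+j}$ rows of $\lambda$ of length $i+j$. The $i$-th strip contains $t_{ij}-t_{i,j+1}$ of them, which by \eqref{eq:generic} is all of them.

Finally, a terminal sequence is determined by $\lambda$ and the sizes $\nu'_i$ of its strips. This gives the last assertion.
\end{proof}

\end{document}
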